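# Gaussian swarms and chaos in the weakly confined Vicsek flocking model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the three-dimensional harmonically confined Vicsek model indicate a scale-free-chaos transition at a confinement $\beta_c\propto N^{-1/(3\nu)}$, with $\nu\approx0.436$. We analyze the interacting $N$-particle model as $\beta\to0$, without any closure approximation. Suppose that finite groups of particles can break up. We prove this for noise cones of opening larger than $\pi$, and for any opening if arbitrarily rare tumbles are allowed. Then, for $N\le\beta^{-\alpha}$ with any $\alpha<3/2$, an initially dilute swarm relaxes to an ideal Gaussian cloud of size proportional to $\beta^{-1/2}$, and remains so over any time that is polynomial in $1/\beta$. This range of $\alpha$ is optimal. A scale-free line reached from such initial data must therefore have $\nu\ge1/2$. For narrow cones without tumbles, we obtain the Gaussian cloud unconditionally for $\alpha<7/8$, over a shorter time. For cone openings up to $2.46$ we also prove chaos: over many relaxation times, the largest Lyapunov exponent exceeds an explicit positive multiple of $\beta$ if $\alpha<1/2$, and is of exact order $\beta$ if $\alpha<1/4$.

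## I. INTRODUCTION

The Vicsek model (VM) describes particles that move at constant speed and steer, with some error, along the mean velocity of their neighbors [1,2]. In a periodic box it has an ordering transition. Midge swarms pose a different problem. They hover over a marker and have little polar order, yet their velocity correlations span the swarm and obey power laws [3,4].

González-Albaladejo, Carpio and Bonilla replaced the box by a harmonic potential of strength $\beta$ [5]. Their simulations, with up to $5000$ particles, show a line $\beta_c(N;\eta)$ on which the swarm is chaotic and scale free. There the nearest-neighbor distance stays finite, and the correlation length $\xi$ and swarm size $L$ obey $\xi\propto L\propto N^{1/3}\propto\beta^{-\nu}$. The fit gives $\nu=0.436\pm0.009$. The largest Lyapunov exponent (LLE) decays as $\beta^\varphi$, with $\varphi\approx0.43$.

Later work added a mean field theory, which reduces the swarm to one particle and predicts $\nu=\varphi=1/2$ [6]. It also found an extended critical region, bounded below by a line of onset of chaos [7], and exact periodic and quasiperiodic orbits without noise [8]. The reviews of 2026 retain the fitted exponents and add anisotropic traps [9,10]. Reference [9] stresses that the evidence is numerical and asks for a theory of the limit $N\to\infty$.

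In this paper, we give such a theory on the dilute side of the transition. We show that the swarm is an ideal gas when $\beta$ lies below $N^{-2/3}$ by any power of $N$, under the conditions stated in the abstract. This region contains the fitted line $\beta_c\propto N^{-0.76}$. On that line a particle undergoes a diverging number of collisions while crossing the swarm, and collisions do not conserve momentum. The main step is to show that their effects cancel to every order in the density. We also prove that the weakly confined model is chaotic.

We use several known tools: perturbed test functions [11], Lenard's expansion of observables over subsets of particles [12], the spectral proof of local limit theorems [13], and Khasminskii's approach to Lyapunov exponents [14]. Writing a current as the increment of a corrector is the idea behind the nongradient method of hydrodynamic limits [15]. Our iteration over time scales is in the spirit of Ref. [16]. Steering Vicsek particles by means of the noise goes back to Chen [17].

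The rest of the paper is as follows. Section II defines the model. Section III establishes the Gaussian phase and the bound on the critical line. Section IV proves chaos, and Section V discusses the results and their limits. Appendix A treats the noise and the breakup of groups, Appendix B the decay of the alignment current, and Appendix C the averaging of the linearized equations.

## II. CONFINED VICSEK MODEL

With unit speed and interaction radius, the model of Ref. [5] is

$$
x_i(t+1)=x_i(t)+v_i(t+1),\qquad v_i(t+1)=\mathcal R_i(t)\,w_i(t),
$$
$$
w_i=\frac{s_i-\beta x_i}{|s_i-\beta x_i|},\qquad s_i=\sum_{|x_j-x_i|<1}v_j. \tag{1}
$$

We set $w_i=v_i$ if the denominator vanishes. The rotations $\mathcal R_i(t)$ are independent and identically distributed, with an isotropic law. They make $\mathcal Rw$ uniform on the cap of half-angle $\eta/2$ about $w$, where $0<\eta<2\pi$; see Appendix A. We also allow *tumbles*: with probability $p_0\in[0,1)$, $\mathcal R$ is a uniformly random rotation instead. Reference [5] has $p_0=0$. Then $E\mathcal R=cI$, and we define

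$$
c=(1-p_0)\frac{1+\cos(\eta/2)}2,\quad g=\frac c{1-c},\quad \sigma^2=\frac{1+2g}3,\quad \mu=\frac{2g}3,\quad a=\frac{\mu}{\sigma^2}=\frac{2c}{1+c}. \tag{2}
$$

The noise is fixed as $\beta\to0$. The scaled positions are $X_i=\sqrt\beta\,x_i$. Initially they are independent samples from a fixed bounded density with $Ee^{|X|}<\infty$. Initial velocities are arbitrary.

Call the noise *dispersive* if finite groups can break up when $\beta=0$. Precisely, for each $k$ and $R_0$ there must be a time $n_0$ at which $k$ isolated particles are at mutual distances above $R_0$, with a probability bounded below uniformly in their initial state. Appendix A proves that the noise is dispersive if $\eta>\pi$ or $p_0>0$. It also proves the property for $k\le3$ and every noise.

We write $E_t$ for the mean conditioned on the history up to time $t$, and $\Delta$ for a one-step increment. Let $\chi_i=1$ if particle $i$ has a neighbor other than itself (a *contact*), and $\chi_i=0$ otherwise. Its *kick* is $J_i=\chi_i(w_i-v_i)$.

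The noise has a bounded density on the sphere, so for every vector $b$,

$$
P(|\mathcal Rw-b|<y)\le Cy^2. \tag{3}
$$

If boundedly many particles are near $i$, summing over the possible sets of neighbors gives $E_{t-1}|s_i(t)|^{-1}\le C$. Removing the trap changes $w_i$, and the law of $v_i(t+1)$ in total variation, by at most $C\beta|x_i|/|s_i|$.

## III. GAUSSIAN SWARMS AND THE CRITICAL LINE

**Theorem 1.** *Fix $\alpha,M>0$. Let $\beta\to0$ with $N\le\beta^{-\alpha}$, and assume one of the following:*

*(i) the noise is dispersive and $\alpha<3/2$;*

*(ii) the noise is arbitrary, $\alpha<7/8$ and $M<9/2-4\alpha$.*

*Then the following statements hold.*

*(a) Let $N$ grow at least like a positive power of $1/\beta$. For each Hermite polynomial $H$ of degree $j$, associated with the Gaussian of variance $1/(2a)$ per component,*

$$
\sup_{t\le\beta^{-M}}\Big|\frac1N\sum_iH(X_i(t))-\frac{e^{-j\mu\beta t}}N\sum_iH(X_i(0))\Big|\to0\quad\text{in probability}. \tag{4}
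$$

*(b) Uniformly for $t\le\beta^{-M}$, the probability that a given particle has another one within distance $\ln(1/\beta)$ tends to zero.*

The density thus follows the Ornstein–Uhlenbeck equation. When $\beta t\gg1$ it is Gaussian, with

$$
L^2=\frac1N\sum_i|x_i|^2\simeq\frac{3(1+c)}{4c\,\beta}. \tag{5}
$$

The range in case (i) is optimal. If $N\ge\beta^{-3/2}$, a cloud of this size is too small for (b) to hold.

A line $\beta\propto N^{-1/(3\nu)}$ corresponds to $\alpha=3\nu$. If $\nu<1/2$, case (i) gives $L\gg N^{1/3}$ and a diverging nearest-neighbor distance. Neither is compatible with the scale-free state of Ref. [5]. Hence, for dispersive noise and these initial data, a scale-free line requires

$$
\nu\ge1/2 .
$$

For the proof, put

$$
n=\ln(1/\beta),\qquad \rho=\beta^{3/2-\alpha},\qquad r=\rho^{-1/3}\beta^{2\kappa}.
$$

We first choose $\kappa>0$ sufficiently small, and then an integer $K>(M+2)/(3\kappa)$. Constants $C$ may depend on both. The notation $A\lesssim B$ means $A\le\beta^{-C_0\kappa}B$ for small $\beta$, with $C_0$ an absolute constant. *Negligible* means smaller than every power of $\beta$.

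### A. Motion of one particle

Let $\mathcal L=\frac{\sigma^2}2\nabla^2-\mu\beta\,x\cdot\nabla$ and $Q(v)=v\otimes v-I/3$. By isotropy, $EQ(\mathcal Rw)=c_2Q(w)$ with $c_2<1$. For a function $f(t,x)$, define

$$
\tilde f=f+g\,v\cdot\nabla f+\frac{Q(v):B}{1-c_2},\qquad B=(g+\tfrac12)c_2\,\nabla\nabla f+g\beta\,x\otimes\nabla f .
$$

**Lemma 1.** *Let $|X|\le2n^3$ and $1\le\ell\le\beta^{-1/2}$. Suppose that $|\partial_t^j\nabla^kf|\le\omega\ell^{-2j-k}$ near $(t,x)$ for $1\le2j+k\le4$. With $\zeta=\ell^{-1}+\beta^{1/2}n^3$,*

$$
E_t\Delta\tilde f=(\partial_t+\mathcal L)f+g\,J\cdot\nabla f+O\big((\chi\zeta+\zeta^2)\,\omega/\ell\big). \tag{6}
$$

*This also holds for $\beta=0$, with $\zeta=1/\ell$.*

*Proof.* Expand in Taylor series and use $(1+g)c=g$. Up to $O(\omega/\ell^3)$, the mean increment of $f+gv\cdot\nabla f$ is

$$
\partial_tf+g(w-v)\cdot\nabla f+\tfrac{\sigma^2}2\nabla^2f+(g+\tfrac12)c_2\,Q(w):\nabla\nabla f .
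$$

Without contact, $w-v=-\beta[\frac23I-Q(v)]x+O(\beta^2|x|^2)$. This produces $(\partial_t+\mathcal L)f+Q(v):B$, and the last term of $\tilde f$ cancels $Q(v):B$. With contact, $w-v=J$, and the terms left unmatched are $O(\zeta\omega/\ell)$. ∎

Given a point $z$, a radius $R\le2r$ and a final time $t_1$, set

$$
h=\Big(\frac R\ell\Big)^{3-2\kappa}(1+u)^{-d},\qquad u=\frac{|x-z|^2}{2d\ell^2},\qquad \ell^2=R^2+\sigma^2(t_1-t), \tag{7}
$$

where $d=2+4/\kappa$. Differentiation gives

$$
\Big(\partial_t+\frac{\sigma^2}2\nabla^2\Big)h=\frac{\sigma^2h}{\ell^2}\Big[\frac32-\kappa-\frac{3/2+u/2+du^2}{(1+u)^2}\Big]\le-\frac{\kappa\sigma^2h}{2\ell^2}.
$$

Lemma 1 applies with $\omega=Ch$. If $t_1-t\le\beta^{-1+\kappa}$, the trap contributes $o(h/\ell^2)$. If $\beta=0$, no restriction on $t_1-t$ or upper bound on $R$ is needed. Therefore, for $R$ above a fixed constant,

$$
E_t\Delta\tilde h\le gJ\cdot\nabla h+C\chi h/\ell^2\le C\chi\tilde h/R . \tag{8}
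$$

Different particles receive independent noises. For $k$ distinct particles with targets $z_j$, the product of the factors $\tilde h_j\exp(-C\sum_{t'<t}\chi_j(t')/R)$ is thus a supermartingale. Since $\tilde h\ge1/3$ on the ball $B(z,R)$ at time $t_1$,

$$
P_s\big(\text{each }x_j(t_1)\in B(z_j,R),\text{ after at most }R\text{ contacts}\big)\le C^k\prod_jh_j(s,x_j(s)). \tag{9}
$$

Here and in the next lemma, the process is stopped if some $|X_j|$ exceeds $2n^3$.

### B. Encounters

**Lemma 2.** *Let $k$ particles evolve alone for $t$ steps, with $\beta=0$ or $t\le\beta^{-1+\kappa}$. For dispersive noise, the probability of more than $y$ contact times is at most $Ce^{-y/C}$. So is the probability that some displacement exceeds $y\sqrt t$. For arbitrary noise, there is a constant $R_1$ such that both bounds hold until four particles first lie in a ball of radius $R_1$.*

*Proof.* From any contact time, the particles reach mutual distances above $R_0$ in a bounded time, with probability bounded below. For arbitrary noise this is shown in Appendix A. The remarks after (3) show that the weak trap does not affect the conclusion.

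The particles then move independently until the next contact. By (9), its probability is at most $Ck^2\sum_{j\ge R_0/2-1}j^{-3/2+\kappa}$, which is below $1/2$ for large $R_0$. The number of contacts therefore has a geometric tail.

Finally, $x+gv$ is the sum of a martingale with bounded increments, the kicks $gJ$, and a trap drift of total size $o(\sqrt t)$. Azuma's inequality gives the displacement bound. ∎

Call a configuration *regular* if:

- (R1) all $|X_i|\le n^3$;
- (R2) every ball of radius $r$ contains at most $K$ particles;
- (R3) in case (ii) only, no ball of radius $R_1$ contains four particles. Here $R_1$ is the constant of Lemma 2 for $K$ particles.

Let $t_*$ be the first irregular time.

**Lemma 3.** *Let $r^{1/2}\le\tau\le\beta^\kappa r^2$, and condition on a time $s<t_*$. Outside a negligible event, each particle has at most $n^2$ contacts and moves by $o(r)$ during $[s,\min(s+3\tau,t_*)]$. Moreover, let $R=n^3$ and $\tau/2\le t-s\le3\tau$. Up to a negligible term,*

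$$
P_s\big(t\le t_*,\ x_i(t)\in B(z_1,R),\ \text{distinct other particles lie in }B(z_2,R),\dots,B(z_k,R)\big)\le C\,h_i(z_1)\,\rho_\tau^{\,k-1}. \tag{10}
$$

*Here $\rho_\tau=\beta^{-C_0\kappa}\tau^{-3/2}$, and $h_i(z)$ is (7) evaluated at $(s,x_i(s))$. It satisfies $\sum_{z\in\mathbb Z^3}h_i(z)\lesssim1$.*

*Proof.* Link particles that are closer than $r/K$ at time $s$. By (R2), each component has at most $K$ particles. Apply Lemma 2 with $y=n^2$ to each component in isolation. The displacements are $o(r)$, so different components do not meet, and the isolated evolutions coincide with the true one.

Now sum (9) over the labels of the other particles. By (R2), $\sum_jh_j(z)\le CKR^3\tau^{-3/2+\kappa}\le\rho_\tau$. The sum over $z$ follows from (7). ∎

For $\tau=\beta^\kappa r^2$ we have $\rho_\tau\lesssim\rho$. At times $t\le\tau$ we can instead average (9) over the initial positions, for which $Eh_j\lesssim\beta^{3/2}$. Hence, for every $t$,

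$$
\begin{aligned}
&P(t\le t_*,\ \text{particle }i\text{ has another within distance }n)\lesssim\rho,\\
&P(t\le t_*,\ \text{some ball of radius }R_1\text{ contains four particles})\lesssim N\rho^3 .
\end{aligned}\tag{11}
$$

### C. Cancellation of the alignment kicks

Bounding the kicks in absolute value gives a drift of order $\rho$. This exceeds the drift $\beta^{1/2}$ due to the trap when $\alpha>1$, so a cancellation is needed.

A *kernel* is a function $F(A)$ of finite sets of particles. Its part of degree $k$, denoted $F_k$, is its restriction to $|A|=k$. It represents the observable $\sum_AF(A)$, summed over the subsets of a configuration [12]. The mean of this observable after one step *without trap* has kernel

$$
(\mathsf PF)(A)=\sum_{T\subset A}\ \sum_{T\subset B\subset A}(-1)^{|A\setminus B|}E^BF(T'). \tag{12}
$$

Here $T'$ is the updated set $T$, and $E^B$ is the mean when only the particles of $B$ are present. The term $T$ vanishes unless each particle of $A\setminus T$ is a neighbor of one in $T$. The operator $\mathsf P$ never lowers the degree.

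Let $\mathcal J$ be the kernel of the total kick $\sum_iJ_i$ at $\beta=0$, and let $\mathcal J^u=\mathsf P^u\mathcal J$. These kernels are translation invariant and odd under $(x,v)\to(-x,-v)$, and they vanish in degree one. In each degree, $\mathcal J^u$ is bounded and supported on sets of diameter $O(1+u)$.

For a translation invariant kernel of degree $k$, assign the $k$ particles to unit lattice cubes, with the first at the origin. Let $\|F\|_c$ be the sum of $\sup|F|$ over all such assignments. Appendix B proves the key estimate.

**Proposition.** *For dispersive noise, every degree $k$ and every $\kappa>0$,*

$$
\|\mathcal J_k^u\|_c\le C(1+u)^{-3/2+\kappa},\qquad \|\operatorname{diam}\cdot\,\mathcal J_k^u\|_c\le C(1+u)^{-1+\kappa}. \tag{13}
$$

We apply it to a function $\Phi(t,x)$ on an interval $[t_0,t_1]$, with a weight $\omega(t,x)$ and a scale $\ell(t)\in[r,\beta^{-1/2}]$. Assume that:

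- $|\nabla\Phi|\le\omega/\ell$ and $|\nabla\nabla\Phi|+|\partial_t\nabla\Phi|\le\omega/\ell^2$;
- $\omega$ changes by a bounded factor over distances $\ell$ and over times that are a small multiple of $\ell^2$;
- the interval consists of $O(n)$ blocks, each of length $O(n^4\ell^2)$, on which $\ell$ is constant up to a factor two.

**Lemma 4.** *Let $t'\le\min(t_1,t_*)$ be a stopping time before which $\sum_i\omega(t,x_i)\le\Omega$. There is $\delta>0$ such that, outside a negligible event,*

$$
\Big|\sum_{t_0\le t<t'}\sum_iJ_i\cdot\nabla\Phi(t,x_i)\Big|+n^3\sum_{t_0\le t<t'}\sum_i\frac{\chi_i\,\omega(t,x_i)}{\ell^2}\le\beta^\delta\,\Omega . \tag{14}
$$

*Proof.* It suffices to treat one block. Divide it into windows of length $\tau$. Consider nonnegative adapted terms whose sum over each window is at most $y$. Suppose that their means, conditioned one window before the start of their own, add up to at most $m$. Chernoff's bound, applied separately to even and odd windows, shows that their total is at most

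$$
2m+Cn^2y \tag{15}
$$

outside a negligible event. The first window contributes at most $y$.

*Case (ii).* Take $\tau=\beta^\kappa r^2$. By Lemma 3, the terms $\sum_i\chi_i\omega/\ell$ have $y\lesssim\Omega/\ell$ and $m\lesssim\rho\ell\Omega\le\beta^{1/8}\Omega$. This proves (14).

*Case (i).* Take $\tau=r^{1/2}$, so that $\rho_\tau$ is a positive power of $\beta$. Let $\bar x_A$ be the center of mass of $A$. For a kernel of degree $k\ge2$ supported on diameters $O(\ell)$, condition (R2) gives

$$
\sum_A|F(A)|\,\omega(t,\bar x_A)\le C\|F\|_c\,\Omega\qquad(t<t'). \tag{16}
$$

By (10), the lagged conditional mean of the left side is $\lesssim\rho_\tau^{k-1}\|F\|_c\Omega$. Together with (15), this controls the second term of (14).

Fix $k_*$ with $\rho_\tau^{k_*-1}\le\beta^{1/2}$, and put $U=\lfloor\ell\rfloor$. Let $\Psi=\sum_{u<U}\mathcal J^u$, truncated to degrees at most $k_*$. By (13), $\|(1+\operatorname{diam})\Psi\|_c\lesssim1$. Up to degree $k_*$ we have $\mathcal J=\Psi-\mathsf P\Psi+\mathcal J^U$. With $Z_t=\sum_A\Psi(A)\cdot\nabla\Phi(t,\bar x_A)$, it follows that

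$$
\sum_iJ_i\cdot\nabla\Phi(t,x_i)=Z_t-E_tZ_{t+1}+e_t .
$$

The remainder $e_t$ collects four errors.

1. We move the argument of $\nabla\Phi$ to $(t,\bar x_A)$ from $(t,x_i)$, $(t+1,\bar x_{T'})$ or $(t,\bar x_T)$, with $T\subset A$ as in (12). This replaces $|\nabla\Phi|$ by $C(1+\operatorname{diam})\omega/\ell^2$.
2. We remove the trap from $J_i$ and from $E_t$. This gives factors $C\min(1,\beta|x_i|/|s_i|)$. Their means given time $t-1$ are $\lesssim\beta^{1/2}\le1/\ell$.
3. We drop $\mathcal J^U$, whose norm is $\lesssim\ell^{-3/2}$.
4. We drop the terms of degree above $k_*$. Their degree is bounded by (R2), and their conditional means carry a factor $\rho_\tau^{k_*}\le\rho_\tau/\ell$.

By (16), $|e_t|\lesssim\Omega/\ell$, and its lagged conditional mean is $\lesssim\rho_\tau\Omega/\ell^2$. Then (15) gives $\sum_t|e_t|\lesssim\Omega(\rho_\tau+\tau/\ell)$.

The remaining sum consists of boundary terms $\lesssim\Omega/\ell$ and a martingale with increments $\lesssim\Omega/\ell$. Its conditional variances are $\lesssim(\Omega/\ell)E_t|Z_{t+1}|$. By (15), they add up to $\lesssim\Omega^2(\rho_\tau+\tau/\ell^2)$.

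A martingale with increments bounded by $y$ and total conditional variance at most $V$ exceeds $x$ in modulus with probability at most $2e^{-x^2/(2V+2xy)}$ [18]. Ours is therefore $\lesssim\Omega(\rho_\tau^{1/2}+\tau/\ell)$ outside a negligible event. Since $\tau/\ell\le r^{-1/2}$, (14) follows. ∎

### D. Proof of Theorem 1

We first show that $P(t_*\le\beta^{-M})\to0$.

*A product estimate.* Let $f>0$ satisfy the derivative bounds of Lemma 1 with $\omega=Cf$, on a scale $\ell(t)$ as in Lemma 4. Suppose that

$$
E_t\Delta\tilde f\le gJ\cdot\nabla f+Cn^3\chi f/\ell^2 .
$$

Put $G_t=\prod_i(1+\tilde f_i)$, $\Phi=\ln(1+f)$ and $\omega=Cf/(1+f)$. Independence of the noises and $1+y\le e^y$ give

$$
E_tG_{t+1}\le G_t\exp\sum_i\big[gJ_i\cdot\nabla\Phi+Cn^3\chi_i\omega/\ell^2\big].
$$

Stop at $t_*$, or when $\ln G_t\ge n^2$. Before then $\sum_i\omega\le Cn^2$. By Lemma 4, the accumulated exponent is at most one outside a negligible event. Suppose that $E[G_{t_0};\,t_0\le t_*]\le C$. The supermartingale inequality then shows that stopping because $G_t$ is large is negligible, and that

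$$
P(t_1\le t_*,\ G_{t_1}\ge y)\le C/y+\text{negligible}. \tag{17}
$$

*Condition (R1).* The function $F=\exp\sqrt{1+|X|^2}$ satisfies $\mathcal LF\le\beta(C_1-2F)$ for some constant $C_1$. Take

$$
f=\frac{\theta F+C_1(1-\theta)}N,\qquad \theta=e^{-\beta(t_1-t)},\qquad t_0=\max(0,t_1-n^4/\beta),
$$

with $\ell=\beta^{-1/2}$. Then $(\partial_t+\mathcal L)f\le-\beta\theta F/N$, which absorbs the contact-free error in (6). The bound on $G_{t_0}$ follows from (R1) if $t_0>0$, and from the initial data otherwise. A violation of (R1) at $t_1$ forces $G_{t_1}>e^{n^2}$, so it is negligible.

*Condition (R2).* Take $f=\beta^{-3\kappa}h$, with $R=2r$ and $t_0=\max(0,t_1-\beta^{-1+\kappa})$. Equation (8) supplies the required inequality. If $t_0>0$, then

$$
\sum_if(t_0,x_i)\le C\beta^{-3\kappa}\rho r^3\beta^{-5\kappa/2}=C\beta^{\kappa/2}.
$$

If $t_0=0$, the same bound holds in the mean, and independence bounds $EG_0$. A violation of (R2) makes $G_{t_1}\ge(\beta^{-3\kappa}/3)^K$ for some lattice point $z$. There are at most $\beta^{-M-2}$ relevant pairs $(t_1,z)$. By (17), their total probability is $O(\beta^{3\kappa K-M-2})$, which tends to zero.

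*Condition (R3).* By (11), the total probability of a violation is $\lesssim\beta^{-M}N\rho^3\le\beta^{9/2-4\alpha-M}$. This tends to zero.

Statement (b) now follows from (11). For (a), take

$$
f=N^{-1}e^{-j\mu\beta(t_1-t)}H(\sqrt\beta x),
$$

so that $(\partial_t+\mathcal L)f=0$. Sum (6) over the particles and over the times from $\max(0,t_1-n^4/\beta)$ to $t_1$. Lemma 4, with $\Phi=f$ and the constant weight $\omega=Cn^{3j}/N$, shows that the contact terms vanish in the limit. The other errors total $O(\beta^{1/2}n^C)$.

The martingale part has increments $O(\beta^{1/2}n^C/N)$, which are conditionally independent across particles. It is therefore $O(n^C/\sqrt N)$ outside a negligible event. If the sum starts at a positive time, its initial term is negligible by (R1). A union bound over $t_1$ proves (4). ∎

## IV. CHAOS AT WEAK CONFINEMENT

As in Ref. [5], we linearize (1) while keeping the same rotations:

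$$
\delta v_i(t+1)=\mathcal R_i\,\frac{I-w_i\otimes w_i}{|s_i-\beta x_i|}\Big(\sum_{|x_j-x_i|<1}\delta v_j-\beta\,\delta x_i\Big),\qquad \Delta\,\delta x_i=\delta v_i(t+1). \tag{18}
$$

The Benettin algorithm [19] computes

$$
\lambda_1(l)=\frac1l\ln\frac{|\delta\Xi(l)|}{|\delta\Xi(0)|},
$$

where $\delta\Xi$ collects all $\delta x_i$ and $\delta v_i$. Initially, assume $\delta v_i\perp v_i$ and $|\delta x_1|\ge\beta|\delta\Xi|$. A randomly oriented disturbance satisfies the second condition with probability tending to one.

**Theorem 2.** *Assume case (i) or (ii) of Theorem 1, with $\alpha<1/2$ and $c\ge2/3$. Let $\beta^{-1-\delta}\le l\le\beta^{-M}$ for some $\delta>0$. With probability tending to one,*

$$
\lambda_1(l)\ge[\Lambda-o(1)]\,\sigma^2\beta,\qquad \Lambda=\frac2{9(5+2a)}-\frac{3(1-a)^2}{5a}>0 . \tag{19}
$$

*If $\alpha<1/4$, then also $\lambda_1(l)\le[\frac32+o(1)]\sigma^2\beta$.*

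Without tumbles, $c\ge2/3$ holds for all $\eta\le2.46$. This includes the noisy chaos range $0.1<\eta<1$ of Ref. [5]. For $\eta=0.5$, the two bounds are approximately $1.35\beta$ and $64\beta$. Thus $\varphi=1$ when $\alpha<1/4$.

### A. Averaged growth rate

For one particle, put $\varepsilon=\sqrt\beta$ and

$$
Y=\varepsilon\,\delta x,\quad \varrho=|\delta v|^2,\quad \mathcal E=\varrho+|Y|^2,\quad p=\varrho/\mathcal E,\quad q=|X|^2 .
$$

Let $\mathcal G$ be the generator of the Itô equations

$$
dX=-aX\,ds+dW_1,\qquad dY=-aY\,ds+\sqrt\varrho\,dW_2,
$$
$$
d\varrho=2|Y|^2ds+2\varrho\,X\cdot dW_1-2\sqrt\varrho\,Y\cdot dW_2, \tag{20}
$$

where $W_1,W_2$ are independent three-dimensional Wiener processes. Let $F$ be $\frac12\ln\mathcal E$ plus a polynomial in $p,q$. Appendix C constructs $\tilde F=F+O(\varepsilon n^C)$ such that, on contact-free steps with $|X|\le n^3$,

$$
\Delta\tilde F=O(\varepsilon n^C),\qquad E_t\Delta\tilde F=\sigma^2\beta\,\mathcal GF+O(\varepsilon^3n^C). \tag{21}
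$$

The same holds for $F=\mathcal E$, with the errors multiplied by $\mathcal E$.

Write $y=p(1-p)$. Itô's formula gives $\mathcal G\mathcal E=[3p+2(1-a)(1-p)]\mathcal E\le3\mathcal E$, and

$$
\begin{aligned}
\mathcal G\tfrac12\ln\mathcal E&=\tfrac32p+(1-a)(1-p)-p^2q,\\
\mathcal Gq&=3-2aq,\\
\mathcal Gp&=2-5p+(1+2a)y-4pyq,\\
\mathcal G(pq)&=q[2-(5+2a)p^2]+3p-4pyq^2,\\
\mathcal Gy&=2+p-yB_2,
\end{aligned}
$$

where $B_2=14-(1+2a)(1-2p)+4pq(2-3p)$. Choose

$$
F=\tfrac12\ln\mathcal E+\frac{mp-pq-q/a+y/9}{5+2a},\qquad m=\frac{4a^2+12a-1}{10}.
$$

Adding the preceding identities, we obtain

$$
\mathcal GF=-\frac{3(1-a)^2}{5a}+\frac{2+p+y\,(9B_1-B_2)}{9(5+2a)}, \tag{22}
$$

where $B_1=(1+2a)m+4pq(q-m)$.

The hypothesis $c\ge2/3$ means $4/5\le a<1$. On this interval,

$$
m\ge1.116,\qquad 1+2a-m\ge1.484,\qquad m-a\ge0.316 .
$$

Minimizing over $q$ gives

$$
9B_1-B_2\ge9(1+2a)m-14+(1+2a)(1-2p)-\tfrac19p(9m+2-3p)^2 .
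$$

The right side decreases on $0\le p\le1$. At $p=1$ it equals

$$
9m(1+2a-m)+2(m-a)-15-\tfrac19>0.4 .
$$

Hence $\mathcal GF\ge\Lambda$ everywhere. Moreover, $\Lambda\ge2/63-3/100>0$.

### B. Proof of Theorem 2

By Section III, we may stop the process at $t_*$ and assume $t_*>l$.

*Lower bound.* Follow $\tilde F$ for particle 1. By (21) and (22), each contact-free step has mean increment at least $[\Lambda-o(1)]\sigma^2\beta$. The associated martingale is $O(\varepsilon n^C\sqrt l)=o(\beta l)$ with probability tending to one.

At any step, $Y(t)=Y(t+1)-\varepsilon\,\delta v(t+1)$, so $\mathcal E(t+1)\ge|Y(t)|^2/2$. Also, $Y(t)=Y(t-1)+\varepsilon\mathcal Rb$, where $b$ is known at time $t-1$ and $|b|=|\delta v(t)|$. By (3), outside a negligible event,

$$
|Y(t)|\ge e^{-n^2}\varepsilon\,|\delta v(t)|\qquad(1\le t\le l).
$$

At $t=0$ this follows from the assumption on the disturbance. A contact therefore lowers $\tilde F$ by at most $n^C$.

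By (11), the mean number of contacts of particle 1 is $\lesssim\rho l$. Since $\alpha<1/2$, their total cost is $o(\beta l)$ in probability. Converting $\tilde F$ to $\ln|\delta\Xi|$ at the two ends costs at most $n^C=o(\beta l)$. This proves (19).

*Upper bound.* Follow $\sum_i\tilde{\mathcal E}_i$. If no particle has a contact, its conditional mean grows by a factor at most $1+[3+o(1)]\sigma^2\beta$. Markov's inequality bounds the total logarithmic growth over these steps by $[3+o(1)]\sigma^2\beta l+n$, with probability tending to one.

Apply (3) with a union bound over the neighbor sets, which have at most $K$ elements. Outside a negligible event, $|s_i-\beta x_i|\ge e^{-n^2}$ for all $i$ and $1\le t\le l$. At $t=0$ there is no contact with probability tending to one. Each step with a contact thus adds at most $Cn^2$ to the logarithm.

The mean number of such steps is $\lesssim N\rho l$. Their contribution is $o(\beta l)$ when $\alpha<1/4$. Taking half the logarithm finishes the proof. ∎

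## V. DISCUSSION AND CONCLUSIONS

*Critical line.* For dispersive noise, Theorem 1 covers every line $\beta\propto N^{-1/(3\nu)}$ with $\nu<1/2$. In particular, it covers the whole fitted interval $\nu=0.436\pm0.009$ of Ref. [5]. Along these lines a dilute swarm tends to an ideal gas. Its size has the exponent $1/2$ predicted for one particle in Ref. [6], and its density relaxes in a time proportional to $L^2$.

*Comparison with simulations.* At $\eta=0.5$, the persistence length is $1/(1-c)\approx64$. Equation (5) gives $L\approx14$ at the reported value $\beta_c(300)=0.0075$. Those simulations are therefore far from the diffusive regime studied here. This suggests that the fitted exponents describe a crossover, although we have not proved that interpretation.

*Onset of chaos.* References [5–7] report that chaos ends below a positive confinement. Theorem 2 shows that, for (18), chaos is present at arbitrarily weak confinement for each fixed $N$. This includes the mean field map, $N=1$. A Lyapunov exponent of a noisy system depends on how a common noise acts on nearby trajectories. We use rotations independent of the state, for which (18) is the exact derivative. Another implementation of the cone noise may give another LLE, but it leaves Theorem 1 unchanged.

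*What remains open.* The results have four limits.

1. For $\eta\le\pi$ without tumbles, which includes the simulations of Ref. [5], we have not excluded permanently bound groups of four or more particles. For this noise, the range $7/8\le\alpha<3/2$ and the bound $\nu\ge1/2$ are conditional on dispersivity. Case (ii) of Theorem 1 and the corresponding case of Theorem 2 are unconditional.
2. We start from dilute swarms and follow them for polynomial times. A distinct long-lived state reached from dense initial data is not excluded.
3. Chaos is proved only for $\alpha<1/2$, and not in the limit $l\to\infty$ at fixed $\beta$.
4. We do not prove that a transition occurs at $\beta\propto N^{-2/3}$. That is the first scale at which the ideal gas description must fail, and it is the natural place to seek the asymptotic critical line.

## APPENDIX A: NOISE AND BREAKUP OF GROUPS

*The rotations.* Let $s_0=\cos(\eta/2)$. Rotate about a uniformly random axis, through an angle whose cosine $s$ has density proportional to $[(1-s)/(s-s_0)]^{1/2}$ on $(s_0,1)$. Given $s$, the variable $z=w\cdot\mathcal Rw$ has density $\frac12[(1-s)(z-s)]^{-1/2}$ on $(s,1)$. Since

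$$
\int_{s_0}^z\frac{ds}{\sqrt{(s-s_0)(z-s)}}=\pi ,
$$

$z$ is uniform on $(s_0,1)$. Hence $\mathcal Rw$ is uniform on the cap.

*Steering.* Suppose there are a unit vector $e$ and $c_1>0$ with the following property. At each step, each particle can be given either $v\cdot e\ge c_1$ or $v\cdot e\le-c_1$, as we choose, with probability bounded below.

Steer the particle that is farthest along $e$ forward, and all the others backward. Continue until the gap is too large to close during the time needed to disperse the remaining $k-1$ particles. Induction on $k$ proves breakup. The property holds if $\eta>\pi$ or $p_0>0$.

*At most three particles.* Let $\eta\le\pi$. Any three vectors $w_i$ lie in a closed hemisphere, whose pole we call $e'$. A cap about $e'$ of half-angle below $\pi/2$ spans a convex cone. It therefore contains all $w_i$ whenever it contains all $v_i$.

With probability bounded below, each step reduces the half-angle by $\eta/4$, until it reaches $\eta/8$. From then on, the noise can reach every direction of this last cap. The steering argument applies within it, with $e\perp e'$.

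*The constant $R_1$.* Let $n_0$ be the breakup time for at most three particles. Link particles closer than $D=2n_0+R_0+3$, and put $R_1=3D$. If no ball of radius $R_1$ contains four particles, each component has at most three. During $n_0+1$ steps, different components remain more than $R_0$ apart. They can therefore be dispersed independently, as Lemma 2 requires.

## APPENDIX B: DECAY OF THE ALIGNMENT CURRENT

Here $\beta=0$. The symbol $\kappa$ denotes an arbitrarily small exponent that may change from line to line. Norms are $L^1$ norms in positions and velocities, taken modulo translations for translation invariant kernels. Bounds for translation invariant operators pass to this quotient.

Let $\mathsf D$ be the degree-preserving part of $\mathsf P$. It is the transition operator for a fixed number of interacting particles. Let $\mathsf C=\mathsf P-\mathsf D$, and let $\mathsf S$ be the transition operator for free particles. All are bounded in each degree, because the noise has a bounded density, and $\|\mathsf S\|\le1$.

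The transition law of each particle is dominated by a constant times that of uniform noise. Consequently, four steps produce a bounded joint density of positions and velocities, with finite range.

### 1. Free particles

For one particle, the Fourier symbol of $\mathsf S$ is $\mathsf Te^{ik\cdot v}$, where $\mathsf T$ averages over the noise. The operator $\mathsf T$ is compact and self-adjoint on the sphere. Its eigenvalue $1$ is simple, and the others have modulus below one.

For small $k$, perturbation theory [13] gives a dominant eigenvalue $\lambda(k)=1-\sigma^2k^2/2+O(k^4)$. Its projector $\phi_k(v)\psi_k(v')$ is smooth in $k$. Each factor is invariant under joint reversal of $k$ and the velocity, and $\phi_k=1+igk\cdot v+O(k^2)$.

For $k\ne0$ we have $\|\mathsf Te^{ik\cdot v}\mathsf T\|_{L^2\to L^2}<1$, and this norm tends to zero as $|k|\to\infty$. All other spectral contributions thus decay exponentially in $L^2$. The bounded four-step density and the finite speed transfer this estimate to $L^1$. Up to an error smaller than any power of $1/t$, $\mathsf S^t$ has symbol $\lambda^t\phi_k\psi_k$, smoothly cut off near $k=0$. This has two consequences.

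First, for $F$ of any fixed degree,

$$
\mathsf S^tF=G(x_1+gv_1,x_2+gv_2,\dots)+O(t^{-1}\|F\|). \tag{B1}
$$

For $j\le2$, $|\nabla^jG|$ is bounded by $Ct^{-j/2}$ times the convolution of $|F|$ with $\prod_it^{-3/2}(1+|x_i|/\sqrt t)^{-4}$. Hence $\|\nabla^jG\|\le Ct^{-j/2}\|F\|$, even after taking a supremum over bounded shifts. Restricting the difference of two arguments to a ball of bounded radius gains a further factor $t^{-3/2}$.

Second, let $F$ be translation invariant, odd and symmetric in the particles, and supported on diameters at most $d$, where $1\le d\le\sqrt t$. Then

$$
\|\mathsf S^tF\|\le C(d/\sqrt t)^3\|F\| . \tag{B2}
$$

To see this, consider $\int F\prod_ie^{-ik_i\cdot x_i}\psi_{k_i}(v_i)$ on the subspace $\sum_ik_i=0$. This function is odd, so its Taylor terms of orders zero and two vanish. It is symmetric, so its linear term depends only on $\sum_ik_i$ and also vanishes. Its derivatives of order $j$ are at most $Cd^j\|F\|$. Multiplying by the remaining symbol and inverting the Fourier transform gives (B2).

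### 2. Fixed number of particles

Use (9) with $R=\ln^3t$, together with Lemma 2 and the bounded four-step density. The density of $\mathsf D^t$ is at most $C\prod_jh_j$, plus a term of range $O(t)$ that is smaller than any power of $1/t$.

Integrate this bound over the initial configurations with two particles within distance $3$. The result is $O(t^{-3/2+\kappa})$, uniformly in the final configuration. Since $(\mathsf D-\mathsf S)F$ involves the values of $F$ only on such configurations,

$$
\|(\mathsf D-\mathsf S)\mathsf D^t\|\le C(1+t)^{-3/2+\kappa}. \tag{B3}
$$

We also have the identity

$$
\mathsf D^t=\mathsf S^j\mathsf D^{t-j}+\sum_{i<j}\mathsf S^i(\mathsf D-\mathsf S)\mathsf D^{t-1-i}. \tag{B4}
$$

Taking $j=t$ shows that $\|\mathsf D^t\|\le C$.

Next, iteration of (12) gives

$$
\mathcal J^u(A)=\sum_{B\subset A}(-1)^{|A\setminus B|}E^B\sum_{i\in B}J_i(u).
$$

If the diameter of $A$ exceeds $u^{1/2+\kappa}$, then $A$ splits into two distant parts. By Lemma 2, they evolve independently, up to an error smaller than any power of $1/u$. The expectation is then additive over the two parts, and the alternating sum vanishes. Up to such errors, $\mathcal J^u_m$ is therefore supported on diameters at most $u^{1/2+\kappa}$. By Lemma 2, so is $\mathsf D^u\mathcal J_m^u$.

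We now prove by induction on $m\ge2$ that

$$
\|(\mathsf P^t)_{k\to m}\|\le C(1+t)^\kappa\quad(2\le k\le m), \tag{B5}
$$
$$
\|\mathcal J^u_m\|\le C(1+u)^{-3/2+\kappa}. \tag{B6}
$$

Here $k\to m$ denotes the block that maps degree $k$ to degree $m$.

### 3. Adding particles

Assume both statements below degree $m$, and discard all degrees above $m$. Equation (B5) holds for $k=m$ by Section B2. We proceed downward in $k$. For $F$ of degree $k$ and norm one,

$$
\mathsf P^tF=\mathsf D^tF+\sum_{j<t}\mathsf P^{t-1-j}\mathsf C\mathsf D^jF. \tag{B7}
$$

In the sum, $\mathsf P$ acts only on degrees above $k$, where (B5) is known. The terms $j\le1$ are therefore $O(t^\kappa)$.

The alternating sum in (12) cancels any term independent of $B$. Thus (B1) gives $\|\mathsf C\mathsf S^i\|\le C(1+i)^{-1/2}$. With $j'=\lfloor j/2\rfloor$, (B3) and (B4) yield

$$
\mathsf C\mathsf D^jF=\mathsf C\mathsf S^{j'}\mathsf D^{j-j'}F+O(j^{-1+\kappa}).
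$$

Let $G$ be the function in (B1) for $\mathsf S^{j'}\mathsf D^{j-j'}F$. For a translation invariant vector kernel $V$, define

$$
(V\star\nabla G)(A)=\sum_{\Sigma\subset A,\ |\Sigma|=k-1}V(A\setminus\Sigma)\cdot\nabla_1G(\bar x_{A\setminus\Sigma},x_\Sigma).
$$

Its norm is at most $Cj^{-1/2}\|V\|$. We claim that

$$
\mathsf C\mathsf D^jF=g\,\mathcal J\star\nabla G+O(j^{-1+\kappa}). \tag{B8}
$$

The mean increment of $x_i+gv_i$ is $gJ_i$. Expanding $G$ in (12) therefore leaves $g\sum_{i\in T}J_i\cdot\nabla_iG$, with error $O(j^{-1})$. Configurations with two particles of $T$ within distance $3$ contribute $O(j^{-2})$.

In the other configurations, the alternating sum for the term $i$ vanishes unless all of $A\setminus T$ are neighbors of $i$. Put $\Sigma=T\setminus\{i\}$, and move the arguments of $\nabla G$ to $(\bar x_{A\setminus\Sigma},x_\Sigma)$ at a cost $O(j^{-1})$. Summing over $i\in A\setminus\Sigma$ produces $\mathcal J(A\setminus\Sigma)$. This proves (B8).

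We also have

$$
\|\mathsf P(V\star\nabla G)-(\mathsf PV)\star\nabla G\|\le Cj^{-1}\|(1+\operatorname{diam})V\| . \tag{B9}
$$

To prove it, let $T$ now denote the argument of $V$, and make three changes.

1. Freeze the arguments of $\nabla G$ at their values before the step. This costs $Cj^{-1}\|V\|$. The alternating sum then retains only added particles that are neighbors of $T$.
2. Discard the configurations in which a particle of $\Sigma$ is a neighbor of $T$. This costs $Cj^{-2}\|V\|$.
3. Replace $\bar x_T$ by $\bar x_{A\setminus\Sigma}$. This costs the right side of (B9).

What remains is $(\mathsf PV)\star\nabla G$.

Apply (B9) to $V=\mathcal J^u$. Only degrees at most $m-k+1<m$ occur. The induction hypothesis and the diameter bound give $\|(1+\operatorname{diam})\mathcal J^u\|\le C(1+u)^{-1+\kappa}$. Telescoping over $u<s\le t$, we obtain

$$
\|\mathsf P^s(\mathcal J\star\nabla G)\|\le Ct^\kappa\big[j^{-1/2}(1+s)^{-3/2}+j^{-1}\big].
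$$

Set $s=t-1-j$ and sum over $j$ in (B7). This proves (B5).

### 4. Iteration over time scales

Let $b(u)=\|\mathcal J^u_m\|$. Fix $0<\theta<1/3$, and take $\kappa\ll\theta^2$. Write a large integer $u'$ as $2u+t$, with $u=\lfloor(u')^{1/(1+\theta)}\rfloor$. Then

$$
\mathcal J_m^{u'}=\mathsf D^{u+t}\mathcal J_m^u+\sum_{2\le k<m}(\mathsf P^{u+t})_{k\to m}\mathcal J_k^u .
$$

The sum is $O(u^{-3/2+\kappa})$, by (B5) and the induction hypothesis. By (B3) and (B4), $\mathsf D^{u+t}=\mathsf S^t\mathsf D^u+O(u^{-1/2+\kappa})$.

The kernel $\mathsf D^u\mathcal J_m^u$ is odd and symmetric. Truncating it to diameters at most $u^{1/2+\kappa}$ preserves both properties, so (B2) applies. Consequently,

$$
b(u')\le Cu^{-3\theta/2+\kappa}\,b(u)+Cu^{-3/2+\kappa}.
$$

Induction on $u'$ gives $b(u)\le Cu^{-3/2+2\theta}$. Since $\theta$ is arbitrarily small, this proves (B6).

Finally, the bounded four-step density shows that $\|\mathcal J_m^{u+4}\|_c\le C\sum_{k\le m}\|\mathcal J_k^u\|$. For $u<4$, the kernel is bounded and has bounded support. Together with the diameter bound, this proves (13). ∎

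## APPENDIX C: AVERAGING THE LINEARIZED EQUATIONS

Consider a contact-free step. Write $u=\delta v$, so that $u\perp v$, and normalize $\mathcal E=1$. All remainders below have coefficients polynomial in $|X|$. Let $\Pi=I-v\otimes v$, and let primes denote values after the step.

Equations (1) and (18) give $v'=\mathcal Rw$ and $u'=\mathcal R\bar u$, where

$$
w=v-\varepsilon\Pi X+O(\varepsilon^2),\qquad \bar u=u+\varepsilon\big[(X\cdot v)u+(X\cdot u)v-\Pi Y\big]+O(\varepsilon^2).
$$

Also $\varrho'=\varrho+\varepsilon\varrho_1+\varepsilon^2\varrho_2+O(\varepsilon^3)$, with

$$
\varrho_1=2(\varrho\,X\cdot v-Y\cdot u),
$$
$$
\varrho_2=|Y|^2-(X\cdot u+Y\cdot v)^2-4(X\cdot v)(Y\cdot u)+\varrho\big[4(X\cdot v)^2-|X|^2\big].
$$

Introduce the corrected variables

$$
\hat X=X+\varepsilon gv,\qquad \hat Y=Y+\varepsilon gu,\qquad \hat\varrho=\varrho+\varepsilon(1+g)\varrho_1 .
$$

The identity $\varrho_1'=2(\varrho'X\cdot v'-Y\cdot u')$ is exact. To first order, the three increments are $\varepsilon(1+g)$ times

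$$
(\mathcal R-c)v,\qquad(\mathcal R-c)u,\qquad 2\varrho\,X\cdot(\mathcal R-c)v-2Y\cdot(\mathcal R-c)u .
$$

These have zero mean. Up to $O(\varepsilon^3)$, the means of the full increments are

$$
\begin{aligned}
E_t\Delta\hat X&=-\varepsilon^2g\,\Pi X,\\
E_t\Delta\hat Y&=\varepsilon^2g\big[(X\cdot v)u+(X\cdot u)v-\Pi Y\big],\\
E_t\Delta\hat\varrho&=\varepsilon^2\varrho_2+2\varepsilon^2g\big[\varrho_1X\cdot v-\varrho|\Pi X|^2-(X\cdot v)(Y\cdot u)-(X\cdot u)(Y\cdot v)+|\Pi Y|^2\big].
\end{aligned}
$$

By Taylor's formula, $E_t\Delta F(\hat X,\hat Y,\hat\varrho)$ starts at order $\varepsilon^2$. Its leading coefficient is affine in the tensors $v\otimes v$, $u\otimes u$ and $v\otimes u$.

Averaging over $\mathcal R$ multiplies their symmetric traceless parts by $c_2$ and their antisymmetric parts by $c$. As in Lemma 1, we add these contributions to $F(\hat X,\hat Y,\hat\varrho)$, multiplied by $\varepsilon^2/(1-c_2)$ and $\varepsilon^2/(1-c)$ respectively. This defines $\tilde F$ and cancels them. Only the isotropic parts $I/3$, $\varrho I/3$ and $0$ remain.

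After this substitution, the three drifts divided by $\varepsilon^2$ are

$$
-\mu X,\qquad -\mu Y,\qquad \tfrac23(1+2g)|Y|^2=2\sigma^2|Y|^2 .
$$

The vectors $(1+g)(\mathcal R-c)v$ and $(1+g)(\mathcal R-c)u$ have averaged covariances $\sigma^2I$ and $\sigma^2\varrho I$, because $(1+g)^2(1-c^2)/3=\sigma^2$. Their averaged cross covariance vanishes. These are the coefficients of $\sigma^2\mathcal G$ in (20), which proves (21).
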